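\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}
\numberwithin{equation}{section}

\title[Residue currents and cycles of homology sheaves]
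{Residue currents and cycles of \\ the homology sheaves of a complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We factor the cycle of each individual homology sheaf of a generically exact complex of hermitian vector bundles into a locally bounded differential form and the residue current of the complex. The homology sheaves may have components of different dimensions, including embedded ones, subject to a numerical condition. This condition is optimal: every pattern of dimensions that violates it occurs for a complex whose residue current misses the component in question. In the pure-dimensional case, the alternating sum of our formulas is the generalized Poincar\'e--Lelong formula of L\"ark\"ang and Wulcan.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$. For a holomorphic function $f\not\equiv 0$ on $X$, the Poincar\'e--Lelong formula can be written
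\[
\frac{1}{2\pi i}\dbar\frac1f\wedge df=[\Ok/(f)].
\]
Here $[\F]$ denotes the \emph{cycle} of a coherent sheaf $\F$, that is, the sum of the currents of integration along the irreducible components of $\supp\F$, with their geometric multiplicities. The cycle is thus a product of a differential form and a residue current. In this article we determine to what extent the homology sheaves of a complex, taken one at a time, admit such a factorization.

Let $(E,\varphi)$ be a complex
\[
\cdots\longrightarrow E_{k+1}\stackrel{\varphi_{k+1}}{\longrightarrow}E_k\stackrel{\varphi_k}{\longrightarrow}E_{k-1}\longrightarrow\cdots
\]
of holomorphic vector bundles on $X$, not necessarily bounded. We assume that it is \emph{generically exact}, i.e., that each homology sheaf $\Hc_k$ has support of positive codimension. Given hermitian metrics on the $E_k$, Andersson and Wulcan \cite{AW1} constructed a residue current $R$, whose component $R^j_k$ is a $\Hom(E_j,E_k)$-valued $(0,k-j)$-current. L\"ark\"ang and Wulcan \cite[Theorem~1.1]{LW2} proved that if $E$ is bounded, all nonzero $\Hc_k$ have the same pure codimension $p$, and $D$ is induced by $(1,0)$-connections, then
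\begin{equation}\label{eq:LW}
\frac{1}{(2\pi i)^pp!}\sum_\ell(-1)^\ell\tr D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}R^\ell_{\ell+p}
=[E]:=\sum_\ell(-1)^\ell[\Hc_\ell].
\end{equation}
They observed that the two sums do not agree term by term, and they asked whether there is a formula for $[E]$ when the homology has components of different dimensions, \cite[Sections~5 and~6]{LW2}. Our main result addresses both points.

Let $Z\subset X$ be an irreducible subvariety of codimension $p\geq1$ with ideal sheaf $\I$, and let $\Gamma\subset\Hc_\ell$ be the subsheaf of sections with support in $Z$. The quotients $\I^j\Gamma/\I^{j+1}\Gamma$ are generically vector bundles on $Z$, and we let $m^\ell_Z$ be the sum of their ranks. This number is positive precisely when $Z$ is an associated, possibly embedded, variety of $\Hc_\ell$. It is the geometric multiplicity when $Z$ is a component of $\supp\Hc_\ell$. More generally, if $a=(a_k)$ is a holomorphic endomorphism of the complex, we let $\tau^\ell_Z(a)$ be the sum of the traces of $a$ on these bundles, so that $\tau^\ell_Z(\Id)=m^\ell_Z$. The generically defined function $\tau^\ell_Z(a)$ is locally bounded on $Z$, since it is a sum of $m_Z^\ell$ eigenvalues of $a_\ell$.

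Next, let $e_k=e_k(Z)$ be the maximum of $\dim V-\dim Z$ over the irreducible components $V$ of $\supp\Hc_k$ that contain $Z$, and let $e_k=0$ if there are none. Then $0\leq e_k\leq p-1$. We say that $Z$ is \emph{admissible at level} $\ell$ if
\begin{enumerate}
\item[(A1)] $e_k\leq k-\ell$ for all $k>\ell$, and
\item[(A2)] $k-j\geq p-1$ whenever $j\leq\ell<k$ and $e_j,e_k>0$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $(E,\varphi)$ be a generically exact complex of vector bundles. For each $\ell$ and each $p\geq1$ there is a locally bounded $\Hom(E_{\ell+p},E_\ell)$-valued $(p,0)$-form $\Theta^\ell_p$, smooth outside an analytic set of codimension $>p$, with the following properties. It satisfies
\begin{equation}\label{eq:closed}
\varphi_\ell\Theta^\ell_p=0,\qquad\Theta^\ell_p\varphi_{\ell+p+1}=0,
\end{equation}
and for all hermitian metrics on the $E_k$, all endomorphisms $a$ of $(E,\varphi)$, and all $Z$ of codimension $p$ that are admissible at level $\ell$,
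\begin{equation}\label{eq:main}
\frac{1}{(2\pi i)^pp!}\tr a_\ell\,\Theta^\ell_p\,\one_ZR^\ell_{\ell+p}=\tau^\ell_Z(a)\,[Z].
\end{equation}
\end{thm}

The restriction $\one_Z$ and the product in \eqref{eq:main} are explained in Section~\ref{ssect:res}. The form $\Theta^\ell_p$ is obtained by differentiating matrices of syzygies of $\varphi$, see \eqref{eq:theta}.

Let $W^\ell_p$ be the union of the components of $\supp\Hc_\ell$ of codimension $p$. If all components of $\supp \Hc_\ell$ are admissible at level $\ell$, then summing \eqref{eq:main} with $a=\Id$ gives
\begin{equation}\label{eq:cycle}
\sum_p\frac{1}{(2\pi i)^pp!}\tr\Theta^\ell_p\,\one_{W^\ell_p}R^\ell_{\ell+p}=[\Hc_\ell].
\end{equation}
Admissibility is automatic if $p\leq2$, so on a surface \eqref{eq:cycle} holds for every generically exact complex. It is also automatic if $e_k=0$ for all $k>\ell$. Thus \eqref{eq:cycle} holds under the hypotheses of \eqref{eq:LW}. It also holds whenever $\supp\Hc_k\subset\supp\Hc_\ell$ for $k>\ell$. By rigidity, cf.\ \cite{Aus}, this covers all generically exact Koszul complexes and tensor products of two locally free resolutions.

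Conditions (A1) and (A2) cannot be weakened.

\begin{thm}\label{thm:sharp}
Fix $p$ and $\ell$, and let $0\leq e_k\leq p-1$, $k\in\mathbb Z$, be integers that violate \emph{(A1)} or \emph{(A2)}. Then there is a generically exact hermitian complex in a neighborhood of $Z=\{0\}\subset\C^p$ such that $e_k(Z)=e_k$ for all $k$ and $m^\ell_Z>0$, but $\one_ZR=0$. The complex is bounded if only finitely many $e_k$ are nonzero.
\end{thm}

In particular, the question in \cite{LW2} has a negative answer in general. Already in $\C^3$ there is a complex whose cycle is not a sum of products of forms and restrictions of $R$, see Section~\ref{sect:sharp}.

Our last result relates the forms $\Theta^\ell_p$ to those in \eqref{eq:LW}. We say that $E$ is \emph{periodic} if $E_{k+2}=E_k$ and $\varphi_{k+2}=\varphi_k$. In that case the metrics, the connections, $a$, and the $\Theta^\ell_p$ are taken to be periodic, and alternating sums run over $\ell=0,1$.

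\begin{thm}\label{thm:split}
Assume that $(E,\varphi)$ is bounded or periodic, and that $\codim\supp\Hc_k\geq p\geq 1$ for all $k$. Let $D$ be induced by arbitrary connections on the $E_k$. Then, outside an analytic set of codimension $>p$, there are smooth forms $\gamma_\ell$ such that
\begin{equation}\label{eq:split}
D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}=\Theta^\ell_p+\varphi_{\ell+1}\gamma_{\ell+1}+\gamma_\ell\varphi_{\ell+p}.
\end{equation}
Moreover, for each endomorphism $a$ of $(E,\varphi)$,
\begin{equation}\label{eq:lef}
\frac{1}{(2\pi i)^pp!}\sum_\ell(-1)^\ell\tr a_\ell D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}R^\ell_{\ell+p}
=\sum_\ell(-1)^\ell\sum_{\codim Z=p}\tau^\ell_Z(a)[Z]
\end{equation}
on all of $X$.
\end{thm}

Thus \eqref{eq:LW} is the alternating sum of the formulas \eqref{eq:cycle}. Our proofs use \eqref{eq:LW} only for the Koszul complex of coordinate functions, where it is classical.

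Formula \eqref{eq:LW} is due to Coleff and Herrera \cite{CH} for complete intersections, and was proved in \cite{LW1} for resolutions of structure sheaves. Andersson \cite{A1} computed the term $\ell=0$ for general Koszul complexes. Later, \eqref{eq:LW} was applied to Chern currents in \cite{LW3} and extended to cohesive modules by Wei \cite{Wei}. The versions without purity in \cite{LW1,LW2,Wei} concern only the irreducible components of the total support. As far as we know, no earlier formula separates the homology sheaves.

There are cohomological counterparts of \eqref{eq:LW} by Lejeune-Jalabert \cite{LJ} and Ang\'eniol and Lejeune-Jalabert \cite{ALJ}. Algebraic formulas that relate traces, residues and Atiyah classes, also in the periodic setting, appear in \cite{DM}, and \eqref{eq:lef} should be seen as a current version of results of this kind. The construction of $\Theta^\ell_p$ rests on the biduality of Roos \cite{Roos}, cf.\ \cite{AB}. For a resolution of a single sheaf, this biduality was expressed by residue currents by Andersson \cite{A2} and, without purity, by L\"ark\"ang \cite{L2}. The main new ingredient here is Proposition~\ref{prop:vanish}, which makes it possible to pass from a resolution to the complex $E$.

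Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:split} are proved in Sections~\ref{sect:main}, \ref{sect:sharp} and~\ref{sect:split}, respectively. In Section~\ref{sect:forms} we show that $\Theta^\ell_p$ can be chosen smooth if $p\geq n-1$, but that in general it cannot be chosen continuous.

\section{Preliminaries}

We identify vector bundles with their sheaves of holomorphic sections. Kernels, images, exactness and $\Ext$ refer to these sheaves, or to their stalks.

\subsection{Signs and superstructure}

We follow the conventions of \cite[Section~2.1]{LW2}. A section $\gamma$ of $\Hom(E_j,E_k)$ has degree $k-j$, and form-valued morphisms are composed by the rule
\[
(\omega\otimes\gamma)(\omega'\otimes\gamma')=(-1)^{\deg\gamma\deg\omega'}\omega\wedge\omega'\otimes\gamma\gamma'.
\]
In particular, $\tr\alpha\beta=\tr\beta\alpha$ if $\alpha$ has form degree zero and $\beta$ has even form degree. This is the only situation in which we permute factors in a trace.

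Connections on the $E_k$ induce a connection $D$ on morphisms that obeys the graded Leibniz rule, so that $\varphi D\varphi=D\varphi\,\varphi$. If $f\colon(E,\varphi)\to(F,\psi)$ is a morphism of complexes, then $D\psi\,f-fD\varphi=\psi Df+Df\,\varphi$. Hence, as in \cite[Lemma~2.1]{LW2},
\begin{equation}\label{eq:nat}
(D\psi)^pf-f(D\varphi)^p=\psi\delta+\delta\varphi,\qquad
\delta=\sum_{j=0}^{p-1}(D\psi)^jDf(D\varphi)^{p-1-j}.
\end{equation}

\subsection{Residue currents}\label{ssect:res}

The following facts are from \cite{AW2} and \cite[Sections~2 and~4]{AW3}. Given an analytic set $V=\{h=0\}$, let $\chi_\epsilon=\chi(|h|^2/\epsilon)$, where $\chi$ is smooth, $0$ near $0$, and $1$ near $\infty$. The sheaf of \emph{pseudomeromorphic} currents is preserved by $\dbar$, by multiplication by smooth forms, and by the restrictions $\one_V\mu=\mu-\lim_{\epsilon\to0}\chi_\epsilon\mu$. Restrictions commute with multiplication by smooth forms, and $\one_V\pi_*\mu=\pi_*\one_{\pi^{-1}V}\mu$ if $\pi$ is a modification. The \emph{dimension principle} says that a pseudomeromorphic $(*,q)$-current with support on an analytic set of codimension $>q$ is zero.

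A current is \emph{almost semi-meromorphic} if it is locally the direct image under a modification of the principal value current of a smooth form divided by a holomorphic section of a line bundle. Such currents are pseudomeromorphic, form an algebra, and are determined by their generic values. Let $v$ be one of them, and assume that it is smooth outside a proper analytic set $V$. Then $\dbar v$ is the sum of an almost semi-meromorphic current and the \emph{residue}
\[
\res v=\one_V\dbar v=\lim_{\epsilon\to0}\dbar\chi_\epsilon\wedge v.
\]
Note that $\res(\omega v)=\pm\omega\res v$ if $\omega$ is smooth. If $\mu$ is pseudomeromorphic, then $\lim\chi_\epsilon v\wedge\mu$ exists and is pseudomeromorphic. The form $\Theta^\ell_p$ will be almost semi-meromorphic, and this limit defines the product in \eqref{eq:main}.

Let $(E,\varphi)$ be a generically exact hermitian complex, and let $\sigma_k$ be the minimal (Moore--Penrose) inverse of $\varphi_k$. It is smooth where $\varphi_k$ has maximal rank, it is almost semi-meromorphic, and $\sigma_{k+1}\sigma_k=0$. For $j<k$ the residue current of \cite{AW1} is given by
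\[
R^j_k=\res u^j_k,\qquad u^j_k=\sigma_k\dbar\sigma_{k-1}\cdots\dbar\sigma_{j+1},
\]
where the derivatives are taken generically. We put $R^j_j=0$, and we write $u^E$ and $R^E$ when the complex needs to be specified. Each component involves only finitely many $\varphi_k$, so $E$ need not be bounded. If $k>j+1$, then $u^j_k=\dbar\sigma_k\,u^j_{k-1}$. With $\nabla=\varphi-\dbar$ and $u=\sum u^j_k$ we have, generically,
\begin{equation}\label{eq:homotopy}
\nabla(uv)=v-u\nabla v
\end{equation}
for $E$-valued forms $v$. As currents,
\begin{equation}\label{eq:nabla}
\varphi_{k+1}R^j_{k+1}-R^{j-1}_k\varphi_j=\dbar R^j_k,\qquad j\leq k.
\end{equation}

By the syzygy theorem, $\varphi_k$ has constant rank outside the supports of $\Hc_{k-1},\dots,\Hc_{k-n}$. So if all homology has codimension $\geq p$, the dimension principle and \eqref{eq:nabla} give
\begin{equation}\label{eq:pure}
R^j_k=0\ \text{ for }k-j<p,\qquad\varphi_{j+p+1}R^{j+1}_{j+p+1}=R^j_{j+p}\varphi_{j+1}.
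\end{equation}

\subsection{Free resolutions and the comparison formula}

For a coherent sheaf $\F$ and $k\geq1$, let $S_k(\F)$ be the analytic set where $\F$ has projective dimension $\geq k$. It has codimension $\geq k$, and it has codimension $>k$ if $\F$ has no associated variety of codimension $k$, see \cite[Chapter~20]{Eis}. Outside $S_{k+1}(\F)$, the $k$th and higher syzygies of $\F$ are locally free.

With $p$ fixed, we call $\F$ \emph{perfect} if it has projective dimension $\leq p$ and support of codimension $\geq p$. Then $\Ext^k(\F,\Ok)=0$ for $k\neq p$, so the dual of a free resolution of $\F$ of length $p$ is a resolution of $\Ext^p(\F,\Ok)$. Thus $\Ext^p(\cdot,\Ok)$ is a duality on perfect sheaves.

The next two lemmas are variants of \cite[Theorem~3.1]{AW1} and of the comparison formula in \cite{L1}. We include the proofs, which follow the arguments given there.

\begin{lma}\label{lma:W}
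Let $(F,\psi)$ be a generically exact hermitian complex that is exact at all levels $>0$. Let $j\geq1$, and let $v$ be an almost semi-meromorphic $F_j$-valued $(0,j-1)$-form with $\res v=0$. Then $\res(u^j_kv)=0$ for all $k>j$. In particular,
\begin{equation}\label{eq:Rpsi}
R^0_k\psi_1=0\quad\text{for all }k\geq1.
\end{equation}
\end{lma}

\begin{proof}
Put $v_j=v$ and $v_k=u^j_kv$. Then $v_{j+1}=\sigma_{j+1}v_j$, and $v_k=\dbar\sigma_k\,v_{k-1}$ for $k>j+1$. Outside $S_k(\coker\psi_1)$ the sheaf $\coker\psi_k$ is locally free, so $\sigma_k$ is smooth there. If $\res v_{k-1}=0$, the $(0,k-1)$-current $\res v_k$ therefore has support in codimension $\geq k$, and so it vanishes. The first statement follows by induction. For $j=1$ and smooth $v$ it says that $R^1_k=0$ for all $k$, and then \eqref{eq:Rpsi} follows from \eqref{eq:nabla}.
\end{proof}

\begin{lma}\label{lma:comp}
Let $f\colon(E,\varphi)\to(F,\psi)$ be a morphism of generically exact hermitian complexes, where $F$ is exact at all levels $>0$ and $F_{p+1}=0$. Let $\phi$ be a holomorphic section of $\ker\varphi_0$ such that $(R^E)^0_j\phi=0$ for $j<p$. Then
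\[
f_p(R^E)^0_p\phi=(R^F)^0_pf_0\phi.
\]
\end{lma}

\begin{proof}
Let $w=u^Ffu^E\phi$. By \eqref{eq:homotopy}, generically $\nabla w=fu^E\phi-u^Ff\phi$. Since $F_{p+1}=0$, the $F_p$-component of this equation is
\begin{equation}\label{eq:w}
\dbar w_p=(u^F)^0_pf_0\phi-f_p(u^E)^0_p\phi,\qquad w_p=\sum_{j=1}^{p-1}(u^F)^j_pf_j(u^E)^0_j\phi.
\end{equation}
By Lemma~\ref{lma:W}, $\res w_p=0$, so the first equality in \eqref{eq:w} holds in the sense of currents. Its right-hand side is thus $\dbar$-closed, and has no residue.
\end{proof}

If $(G,\eta)$ is a hermitian resolution of length $p$ of a perfect sheaf, we abbreviate $(R^G)^0_p$ to $R^G$. By \eqref{eq:pure}, \eqref{eq:Rpsi} and Lemma~\ref{lma:comp},
\begin{equation}\label{eq:perfect}
\eta_pR^G=0,\qquad R^G\eta_1=0,\qquad R^{G'}f_0=f_pR^G
\end{equation}
for any morphism $f\colon G\to G'$ of such resolutions.

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

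After renumbering the bundles we may assume that $\ell=0$. We will compare $E$ with a resolution of a perfect subsheaf of $\Hc_0$, and we begin with the case of such a resolution.

\begin{lma}\label{lma:trace}
Let $Z$ be a submanifold of codimension $p$ with ideal sheaf $\I$. Let $\T$ be a coherent sheaf with support in $Z$ such that all $\I^j\T/\I^{j+1}\T$ are vector bundles on $Z$, and let $(G,\eta)$ be a hermitian resolution of $\T$ of length $p$, with arbitrary connections. Assume that $\alpha\colon G_0\to G_0$ induces an endomorphism of $\T$, and let $\tau$ be the sum of its traces on these bundles. Then
\[
\tr(D\eta)^pR^G\alpha=(2\pi i)^pp!\,\tau\,[Z].
\]
\end{lma}

\begin{proof}
The statement is local. We first show that the left-hand side depends only on the endomorphism of $\T$. Let $(G',\eta')$ and $\alpha'$ be another choice, and let $f\colon G\to G'$ and $g\colon G'\to G$ extend $\Id_\T$. By \eqref{eq:perfect}, $R^{G'}=R^{G'}f_0g_0=f_pR^Gg_0$. Thus, by \eqref{eq:nat},
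\begin{align*}
\tr(D\eta')^pR^{G'}\alpha'&=\tr\big(f_0(D\eta)^p+\eta'_1\delta+\delta\eta_p\big)R^Gg_0\alpha'\\
&=\tr(D\eta)^pR^Gg_0\alpha'f_0=\tr(D\eta)^pR^G\alpha.
\end{align*}
Here we used \eqref{eq:perfect}, and that $g_0\alpha'\eta_1'$ and $g_0\alpha'f_0-\alpha$ map into $\im\eta_1$.

Choose coordinates with $\I=(z_1,\dots,z_p)$, and let $K$ be the Koszul complex of $z_1,\dots,z_p$. By the horseshoe lemma we may assume that $G$ is filtered by subcomplexes that resolve the $\I^j\T$, and that the successive quotients are direct sums of copies of $K$. We may also assume that $\alpha$ preserves the filtration and that $D=d$ in an adapted frame. Then $\alpha$ and $(D\eta)^p$ are block triangular. By \eqref{eq:perfect}, applied to the inclusions and the quotient maps, so is $R^G$, and its diagonal blocks are direct sums of copies of $R^K$. The lemma now follows from \eqref{eq:LW} for $K$.
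\end{proof}

\subsection{Vanishing of the components of low degree}

The following result is the only place where admissibility is used.

\begin{prop}\label{prop:vanish}
Let the integers $0\leq e_k\leq p-1$ satisfy \emph{(A1)} and \emph{(A2)} with $\ell=0$, and assume that $\codim\supp\Hc_k\geq p-e_k$ for $|k|\leq p$. Let $\phi$ be a holomorphic section of $\ker\varphi_0$ whose class in $\Hc_0$ has support of codimension $\geq p$. Then $R^0_j\phi=0$ for $1\leq j<p$.
\end{prop}

\begin{proof}
We may assume that $p\geq2$. By the dimension principle it suffices to show that $R^0_j\phi$ vanishes outside an analytic set of codimension $\geq p$.

\smallskip
\emph{Case 1: $e_k=0$ for $0<k<p-1$.} Outside a set of codimension $\geq p$, the complex is exact at the levels $1,\dots,p-2$, and $\phi$ is a section of $\im\varphi_1$. The currents $R^0_j$, $j<p$, do not involve the bundles $E_k$, $k\geq p$. Locally we may therefore replace these bundles by a free resolution of $\ker\varphi_{p-1}$. Then the complex is exact at all levels $>0$, and $R^0_j\phi=0$ by \eqref{eq:Rpsi}.

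\smallskip
\emph{Case 2: $e_k>0$ for some $0<k<p-1$.} Write the smallest such $k$ as $p-1-g$, where $1\leq g\leq p-2$. By minimality and (A2),
\begin{equation}\label{eq:gap}
e_k=0\quad\text{for }-g<k<p-1-g.
\end{equation}
For $1\leq s\leq p-1$ put $\kappa_s=\max(p-1-g,\,p-s)$ and
\[
A_s=S_{s+1}(\coker\varphi_{1-g})\cup\bigcup_{-g<k<\kappa_s}\supp\Hc_k.
\]
Then $\codim A_s\geq s+1$. Indeed, each $k$ in the union is either covered by \eqref{eq:gap}, or satisfies $0<k<p-s$, in which case $p-e_k\geq p-k>s$ by (A1).

Outside $A_s$ the sequence $E_{\kappa_s}\to\cdots\to E_{-g}\to\coker\varphi_{1-g}\to0$ is exact. For $-g<k\leq\kappa_s$, the sheaf $\im\varphi_k$ is thus a $(k+g)$th syzygy of a sheaf of projective dimension $\leq s$. It is locally free if $k+g\geq s$, and so
\begin{equation}\label{eq:sub}
\ker\varphi_k\text{ is a subbundle of $E_k$ on $X\setminus A_s$ for }s-g\leq k\leq\kappa_s.
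\end{equation}
We prove by induction on $s$ that $R^0_j$ has support on $A_s$ for all $j<p$. The case $s=p-1$ then completes the proof.

For $s=1$ we have $\kappa_1=p-1$. Outside $A_1$, $\im\varphi_k=\ker\varphi_{k-1}$ is a subbundle for $1\leq k\leq p-1$, by \eqref{eq:sub}. Hence $u^0_j$ is smooth there, and $R^0_j=0$.

Let $s\geq2$, and let $P_k=\sigma_k\varphi_k$, which is generically the orthogonal projection onto $(\ker\varphi_k)^\perp$. Since $\sigma_k=P_k\sigma_k$ and $\sigma_{k+1}P_k=0$, we have $\sigma_{k+1}\dbar\sigma_k=\sigma_{k+1}\dbar P_k\,\sigma_k$. Therefore
\[
u^0_j=\sigma_j\,\dbar P_{j-1}\,\sigma_{j-1}\cdots\sigma_2\,\dbar P_1\,\sigma_1.
\]
Only $P_1,\dots,P_{p-2}$ can occur here, and $P_k$ extends smoothly wherever $\ker\varphi_k$ is a subbundle. By \eqref{eq:sub}, the number of them that are not smooth on $X\setminus A_s$ is at most
\[
\max(s-g-1,0)+(p-2-\kappa_s)=\max(s-g-1,0)+\min(g-1,s-2)=s-2.
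\]
Locally on $X\setminus A_s$, each entry of $u^0_j$ is thus a sum of terms $\omega\wedge v$, where $\omega$ is smooth and $v$ is almost semi-meromorphic of bidegree $(0,q)$ with $q\leq s-2$. Since $\codim A_{s-1}\geq s$, the dimension principle gives $\one_{A_{s-1}}\res v=0$. By the induction hypothesis, $R^0_j=\one_{A_{s-1}}R^0_j=0$ on $X\setminus A_s$.
\end{proof}

\subsection{Construction of the forms}

Let $\Cc=\coker\varphi_1$, and let $\T\subset\Cc$ be the coherent subsheaf of sections with support of codimension $\geq p$. Since $\Cc/\Hc_0\cong\im\varphi_0$ is torsion free, $\T\subset\Hc_0$. The sheaf $\Cc/\T$ has no associated variety of codimension $\geq p$, so
\[
\Sigma=S_{p+1}(\T)\cup S_p(\Cc/\T)
\]
has codimension $>p$. Outside $\Sigma$, the sheaf $\T$ is perfect, $\Cc$ has projective dimension $\leq p$, and restriction gives an isomorphism
\begin{equation}\label{eq:ext}
\Ext^p(\Cc,\Ok)\stackrel{\cong}{\longrightarrow}\Ext^p(\T,\Ok).
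\end{equation}

A \emph{model} near a point consists of the following holomorphic data:
\begin{enumerate}
\item[(i)] a complex $(F,\psi)$ that agrees with $E$ at the levels $\leq0$ and is a free resolution of $\Cc$ of length $p$ at the levels $\geq0$, and a morphism $b\colon E\to F$ that is the identity at the levels $\leq0$;
\item[(ii)] a free resolution $(G,\eta)$ of $\T$ of length $p$, and a morphism $c\colon G\to F$ that extends the inclusion $\T\to\Cc$;
\item[(iii)] a map $r\colon F_p\to G_p$ such that $rc_p=\Id+\beta\eta_p$ for some $\beta\colon G_{p-1}\to G_p$.
\end{enumerate}
Given any connections on the $G_k$, we call $c_0(D\eta)^prb_p$ a \emph{model form}.

\begin{prop}\label{prop:theta}
There is a locally bounded almost semi-meromorphic $\Hom(E_p,E_0)$-valued $(p,0)$-form $\Theta^0_p$ on $X$ that satisfies \eqref{eq:closed} and that, locally outside $\Sigma$, is a convex combination of model forms with smooth coefficients.
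\end{prop}

\begin{proof}
By a partition of unity it is enough to work near a given point of $X$. Choose an exact sequence
\[
F_p\stackrel{\psi_p}{\longrightarrow}\cdots\stackrel{\psi_1}{\longrightarrow}F_0=E_0\longrightarrow\Cc\longrightarrow0
\]
with $F_k$ free, and let $F$ agree with $E$ at the levels $\leq0$. Lift $b_0=\Id$ to maps $b_k\colon E_k\to F_k$, $k\leq p$, that commute with the differentials.

Next we resolve in the opposite direction. Put $G_p=F_p$, $G_{p-1}=F_{p-1}$ and $\eta_p=\psi_p$, and choose free modules and maps such that
\[
G_{-1}^*\stackrel{\eta_0^*}{\longrightarrow}G_0^*\longrightarrow\cdots\longrightarrow G_{p-1}^*\stackrel{\eta_p^*}{\longrightarrow}G_p^*
\]
is exact; here $*$ denotes duals and transposes. By this exactness, $c_p=\Id$ and $c_{p-1}=\Id$ extend to maps $c_k\colon G_k\to F_k$, $-1\leq k\leq p$, that commute with the differentials.

Give the $G_k$ trivial metrics. Let $\Pi$ and $\Pi'$ be the generically defined orthogonal projections of $G_p$ onto $(\ker\eta_p)^\perp$ and of $G_0$ onto $\ker\eta_0$, respectively. They are bounded. They are also almost semi-meromorphic, since they can be expressed in terms of minimal inverses. Define
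\begin{equation}\label{eq:theta}
\Theta^0_p=c_0\,\Pi'\,d\eta_1\cdots d\eta_p\,\Pi\,b_p.
\end{equation}
Since $\varphi_0c_0=c_{-1}\eta_0$ and $\eta_pb_p\varphi_{p+1}=0$, this form satisfies \eqref{eq:closed}.

It remains to show that \eqref{eq:theta} is a model form outside $\Sigma$. There $\bar F_p=F_p/\ker\psi_p$ is locally free, and replacing $F_p$ by $\bar F_p$ gives (i). The sequence
\[
G_{-1}^*\to G_0^*\to\cdots\to G_{p-1}^*\to\bar F_p^*\to\Ext^p(\Cc,\Ok)\to0
\]
is exact, and its last term is perfect by \eqref{eq:ext}. Hence $\coker\eta_0^*$ is locally free, and its dual $\bar G_0=\ker\eta_0$ is a subbundle of $G_0$. By duality,
\[
\bar G\colon\quad0\to\bar F_p\to G_{p-1}\to\cdots\to G_1\to\bar G_0
\]
is a resolution of a perfect sheaf $\T'$; for $p=1$ it is $0\to\bar F_1\to\bar G_0$. The map $\T'\to\Cc$ induced by $c$ takes values in $\T$. By construction it induces an isomorphism $\Ext^p(\Cc,\Ok)\to\Ext^p(\T',\Ok)$. In view of \eqref{eq:ext} and duality, $\T'\to\T$ is an isomorphism. This gives (ii), and (iii) holds with $r=\Id$.

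Finally, let $q\colon G_p\to\bar F_p$ be the quotient map and $\lambda$ its orthogonal splitting, so that $\lambda q=\Pi$. Equip $\bar G_0$ with the connection $\Pi'\circ d$, equip $\bar F_p$ with $q\circ d\circ\lambda$, and use $d$ on the other bundles. If $\bar\eta$ denotes the differential of $\bar G$, then $D\bar\eta_1=\Pi'd\eta_1$ and $D\bar\eta_p=d\eta_p\,\lambda$ for $p>1$, and $D\bar\eta_1=\Pi'd\eta_1\,\lambda$ for $p=1$. The corresponding model form is therefore \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Theta^0_p$ be as in Proposition~\ref{prop:theta}, and let $Z$ be admissible at level $0$. It suffices to prove \eqref{eq:main} outside a nowhere dense analytic subset $V$ of $Z$. Indeed, with $\chi_\epsilon$ associated with $V$, each side $\mu$ of \eqref{eq:main} satisfies $\mu=\lim\chi_\epsilon\mu$. For the left-hand side this is the dimension principle, and for the right-hand side it is dominated convergence.

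We may thus work near a smooth point of $Z$ outside $\Sigma$, where $\T$ is the sheaf of sections of $\Hc_0$ with support in $Z$ and satisfies the hypothesis of Lemma~\ref{lma:trace}. We may also assume that $\codim\supp\Hc_k\geq p-e_k(Z)$ near this point for $|k|\leq p$. It is then enough to prove \eqref{eq:main} for a model form $\Theta=c_0(D\eta)^prb_p$. Give $F$ and $G$ any hermitian metrics.

Since $a$ preserves $\T$, there is a map $\alpha\colon G_0\to G_0$ that induces $a|_\T$, and $a_0c_0-c_0\alpha$ maps into $\im\psi_1$. The columns of $a_0c_0$ are sections of $\ker\varphi_0$ with classes in $\T$. By Proposition~\ref{prop:vanish} we can apply Lemma~\ref{lma:comp} to them and to the morphism $b$. Using also \eqref{eq:Rpsi}, and then Lemma~\ref{lma:comp} for the morphism $c$, we get
\[
b_p(R^E)^0_pa_0c_0=(R^F)^0_pa_0c_0=(R^F)^0_pc_0\alpha=c_pR^G\alpha.
\]
By (iii) and \eqref{eq:perfect}, $rc_pR^G=R^G$. Lemma~\ref{lma:trace} now gives
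\[
\tr a_0\Theta(R^E)^0_p=\tr(D\eta)^prb_p(R^E)^0_pa_0c_0=\tr(D\eta)^pR^G\alpha=(2\pi i)^pp!\,\tau^0_Z(a)[Z].
\]
Applying $\one_Z$ we obtain \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sect:sharp}

All bundles and metrics in this section are trivial. It suffices to find a bounded complex with $e_k(Z)\leq e_k$ for all $k$, $m^\ell_Z>0$, and $\one_ZR=0$. To get equality, we then add for each $k$ with $e_k>0$ an orthogonal direct summand, namely the Koszul complex of $p-e_k$ coordinate functions, starting at level $k$. Its residue current has no component of bidegree $(0,p)$, so its restriction to $Z$ vanishes.

\subsection{Failure of (A1)}

We may assume that $\ell=0$. Then $e_{q-1}\geq q$ for some $q$ with $2\leq q\leq p-1$. Write $\C^p=\C^q_z\times\C^{p-q}_w$. Let $E'$ be the Koszul complex of $z$ with the term at level $q$ deleted, and let $E$ be the tensor product of $E'$ and the Koszul complex of $w$. The nonzero homology sheaves of $E$ are
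\[
\Hc_0=\Ok/(z,w),\qquad\Hc_{q-1}\cong\Ok/(w).
\]
Since $E$ has length $p-1$, the current $R$ has no component of bidegree $(0,p)$. By the dimension principle, $\one_ZR=0$.

For $p=3$ this is a complex $0\to\Ok^2\to\Ok^3\to\Ok\to0$ with $[E]=[0]-[w=0]$. Any product of an almost semi-meromorphic form and a restriction of $R$ is annihilated by $\one_{\{0\}}$. Hence $[E]$ is not a sum of such products, as claimed in the introduction.

\subsection{Failure of (A2)}

The idea is seen in the Koszul complex of $(z_1^2,z_2^2,tz_1z_2)$. Here $\Hc_0$ has an embedded point at the origin. However, the ideal becomes principal on the blowup of the $t$-axis, which contains no divisor over the origin.

In general, after renumbering, we may assume that $e_{1-q},e_0>0$ and $\ell=-\nu$, where $1\leq\nu\leq q-1$ and $q\leq p-1$. Let $S=\C[z_1,\dots,z_q,t]$, graded by $\deg z_j=1$ and $\deg t=0$.

\subsubsection*{Truncated modules}
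Call a graded $S$-module $M$ \emph{good} if there is a graded exact sequence $0\to A[t]\to M\to B[t]\to0$, where $A$ and $B$ are finitely generated graded $\C[z]$-modules. For large $N$ the truncations $A_{\geq N}$ and $B_{\geq N}$ have linear free resolutions, \cite{EG}. By the horseshoe lemma, $M_{\geq N}$ then has a finite graded free resolution in which each term is generated in a single degree. Moreover, $M/M_{\geq N}$ is a finite free $\C[t]$-module with support in $\{z=0\}$. It is therefore zero or Cohen--Macaulay of codimension $q$, and
\begin{equation}\label{eq:Q}
\Ext^s_S(M/M_{\geq N},S)=0\quad\text{for }s\neq q.
\end{equation}

Let $L$ be the Koszul complex of $(z,t)$ over $S$, and let $M_s=\ker(L_s\to L_{s-1})$ for $1\leq s\leq q-1$. If $(K,\delta)$ is the Koszul complex of $z$ over $\C[z]$, then
\[
M_s=\{(x,y)\in K_s[t]\oplus K_{s-1}[t]:\delta x+ty=0\}.
\]
The projection $(x,y)\mapsto y$ has kernel $(K_s\cap\ker\delta)[t]$ and image $(\delta K_s)[t]$. Thus $M_s$ is good.

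Put $M=M_\nu$ and $M'=\coker(L_{\nu-1}^*\to L_\nu^*)$. Since $L$ is self-dual, $M'\cong M_{q-\nu}$ up to a shift of the grading, so $M'$ is good too. The resolution $0\to L_0^*\to\cdots\to L_\nu^*$ of $M'$ shows that
\begin{equation}\label{eq:Mprime}
\Hom_S(M',S)=M,\quad\Ext^\nu_S(M',S)=S/(z,t),\quad\Ext^s_S(M',S)=0\text{ for }s\neq0,\nu.
\end{equation}

\subsubsection*{The complex}
For large $N$, let $P$ and $P'$ be resolutions as above of $M_{\geq N}$ and $M'_{\geq N}$. Since $q\geq2$, \eqref{eq:Q} and \eqref{eq:Mprime} give $\ker(P_0'^*\to P_1'^*)=\Hom_S(M'_{\geq N},S)=M$. We can therefore splice along $P_0\to M_{\geq N}\subset M$ to obtain a bounded complex
\[
(E',\varphi')\colon\quad\cdots\to P_1\to P_0\to P_0'^*\to P_1'^*\to\cdots,
\]
with $P_0'^*$ at level $0$. It is exact at the levels $>0$, and $H_0(E')=M/M_{\geq N}$. For $s\geq1$ we have $H_{-s}(E')=\Ext^s_S(M'_{\geq N},S)$, and with $Q=M'/M'_{\geq N}$ there is an exact sequence
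\[
\Ext^s_S(Q,S)\to\Ext^s_S(M',S)\to H_{-s}(E')\to\Ext^{s+1}_S(Q,S).
\]
By \eqref{eq:Q} and \eqref{eq:Mprime}, all homology of $E'$ has support in the line $\{z=0\}$, and except at the levels $0$ and $1-q$ it has support in the origin. Moreover, $H_{-\nu}(E')$ contains $S/(z,t)$.

Write $\C^p=\C^q_z\times\C^{p-1-q}_w\times\C_t$, and let $E$ be the complex of trivial bundles given by the tensor product of $E'$ and the Koszul complex of $w$. Its homology is that of $E'$, placed on $\{w=0\}$. Hence $e_k(Z)\leq e_k$ for all $k$, and $m^\ell_Z>0$.

\subsubsection*{The residue current}
Where $z\neq0$ the complex $E'$ is pointwise exact, so each $\varphi'_s$ has constant rank. All entries of $\varphi'_s$ are homogeneous in $z$ of one and the same degree $\mu_s$. By compactness of $\{|z|=1,|t|\leq1\}$, the nonzero singular values of $\varphi'_s$ are comparable to $|z|^{\mu_s}$, uniformly for $z\neq0$ and $|t|\leq1$.

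Let $\Box=\varphi\varphi^\dagger+\varphi^\dagger\varphi$, where $\dagger$ is the hermitian adjoint, and define $\Box'$ in the same way for $E'$. Then $\Box=\Box'\otimes\Id+|w|^2$. It follows that $\det\Box|_{E_s}$ at $(z,w,t)$ is uniformly comparable to its value at $(z,w,0)$.

Let $\rho_s$ be the generic rank of $\varphi_s$, and let $\Delta_s$ be the sum of the squared moduli of its $\rho_s\times\rho_s$ minors, with $\Delta_s=1$ if $\rho_s=0$. For $z\neq0$ we have $\det\Box|_{E_s}=\Delta_s\Delta_{s+1}$. Since $E$ is bounded, induction on $s$ and continuity give a constant $C$ such that
\begin{equation}\label{eq:equi}
C^{-1}\Delta_s(z,w,0)\leq\Delta_s(z,w,t)\leq C\Delta_s(z,w,0),\qquad|t|\leq1.
\end{equation}

Choose a smooth modification $\pi_0\colon Y\to\C^{p-1}_{z,w}$ on which the ideal of $\rho_s\times\rho_s$ minors of $\varphi_s|_{t=0}$ is locally principal for each $s$, say generated by $h_s$. Let $\pi=\pi_0\times\Id$ on $Y\times\{|t|<1\}$. By \eqref{eq:equi}, the $\rho_s\times\rho_s$ minors of $\pi^*\varphi_s$ are divisible by $h_s$, and $\pi^*\Delta_s/|h_s|^2$ is smooth and positive. By the determinantal formula for the minimal inverse, the entries of $\Delta_s\sigma_s$ are linear combinations, with holomorphic coefficients, of the conjugates of the $\rho_s\times\rho_s$ minors. Hence $h_s\pi^*\sigma_s$ is smooth.

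Locally we thus have $\pi^*u=\omega/h$, with $\omega$ smooth and $h$ holomorphic, and so $\res\pi^*u=\dbar(1/h)\wedge\omega$. The set $\pi^{-1}Z=\pi_0^{-1}(0)\times\{0\}$ has codimension $\geq2$, so $\one_{\pi^{-1}Z}\dbar(1/h)=0$ by the dimension principle. We conclude that
\[
\one_ZR=\pi_*\big(\one_{\pi^{-1}Z}\res\pi^*u\big)=0.
\]
This proves Theorem~\ref{thm:sharp}. \qed

\section{Proof of Theorem~\ref{thm:split}}\label{sect:split}

In this section all homology has codimension $\geq p$, so the sheaf $\T$ at level $\ell$ is $\Hc_\ell$. We let $\Sigma$ be the union of the sets $\Sigma$ from Section~\ref{sect:main} at all levels. It is a finite union, and so it has codimension $>p$. The two lemmas below concern germs at a point $x\notin\Sigma$. For morphism-valued $p$-forms we write $\Theta\sim\Theta'$ if $\Theta-\Theta'=\varphi\gamma+\gamma\varphi$ with $\gamma$ smooth. If $E$ is periodic, all choices are made at the levels $0$ and $1$ and then repeated periodically.

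\begin{lma}\label{lma:inv}
Let $f\colon E'\to E$ and $g\colon E\to E'$ be mutually inverse homotopy equivalences of complexes of free modules. If $\Theta$ and $\Theta'$ are model forms for $E$ and $E'$ at the same level, then $f\Theta'g\sim\Theta$.
\end{lma}

\begin{proof}
Let the level be $0$, and identify the homology of $E'$ and $E$ by means of $f$. Put $\mathcal N=\Ext^p(\Hc_0,\Ok)$, and let $\mathcal E^p$ be the $\Ok$-module of germs of smooth $p$-forms. In a model, $(D\eta)^p\in\mathcal E^p\otimes G_0\otimes G_p^*$ defines an element $J$ of $\mathcal E^p\otimes\Hc_0\otimes\mathcal N$. By \eqref{eq:nat}, $J$ is independent of $G$ and of the connections.

The morphism $b$ induces a map $\Ext^p(\Cc,\Ok)\to H^p(E^*)$. This map is natural in $E$, since a morphism from a free complex to a resolution is determined up to homotopy by the map that it extends. Composing with the inverse of \eqref{eq:ext} we get a map $\iota\colon\mathcal N\to H^p(E^*)$.

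By (iii), $r^*$ takes $\xi\in G_p^*$ to a representative of a class in $\Ext^p(\Cc,\Ok)$ that restricts to $[\xi]\in\mathcal N$. Hence $(rb_p)^*\xi$ is a cocycle that represents $\iota[\xi]$. For $\xi\in G_p'^*$, the class of $r'^*\xi$ pulls back under $g$ to a class in $\Ext^p(\Cc,\Ok)$ that restricts to $[\xi]$. By naturality, $(r'b'_pg_p)^*\xi$ also represents $\iota[\xi]$. Furthermore, $c_0$ and $f_0c_0'$ map into $\ker\varphi_0$ and lift the augmentations of $G$ and $G'$.

If $\phi\in E_0$ is a cycle, $\xi\in E_p^*$ is a cocycle, and one of them is a (co)boundary, then $\omega\otimes\phi\otimes\xi\sim0$ for any $\omega\in\mathcal E^p$. So there is a well-defined map from $\mathcal E^p\otimes\Hc_0\otimes H^p(E^*)$ to forms modulo $\sim$. Both $\Theta$ and $f\Theta'g$ represent the image of $(\Id\otimes\Id\otimes\iota)J$ under this map.
\end{proof}

The complex in the next lemma is a twisted sum of resolutions of the homology modules. This is a classical construction, cf.\ \cite{Wall}.

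\begin{lma}\label{lma:twist}
There is a homotopy equivalence $f\colon(E',\varphi')\to(E,\varphi)$ of complexes of free modules such that, in suitable frames, $d\varphi'_{\ell+1}\cdots d\varphi'_{\ell+p}$ is a model form for $E'$ at level $\ell$, for every $\ell$.
\end{lma}

\begin{proof}
Let $(G^\ell,\eta^\ell)$ be a free resolution of length $p$ of the perfect module $\Hc_\ell$. Put $P_j=\bigoplus_\ell G^\ell_j$ and $\eta_j=\bigoplus_\ell\eta^\ell_j$, where $\eta_0$ is the augmentation. We construct complexes $Q_j=E\oplus P_0\oplus\cdots\oplus P_j$, with $G^\ell_j$ at level $\ell+j+1$, whose homology is identified with $\im\eta_{j+1}$.

Start with $Q_{-1}=(E,-\varphi)$. Given $Q_{j-1}$, define the differential on $P_j$ by lifting $\eta_j$ to a map into the cycles of $Q_{j-1}$. By the long exact sequence, the projection onto $P_j$ identifies the homology of $Q_j$ with $\ker\eta_j=\im\eta_{j+1}$.

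The complex $Q_p$ is exact. Its modules of cycles are free by the syzygy theorem, so it is contractible. It is the mapping cone of a morphism $f\colon E'\to E$, where $E'=P_0\oplus\cdots\oplus P_p$ with $G^\ell_j$ at level $\ell+j$. Hence $f$ is a homotopy equivalence. By construction,
\[
\varphi'(G^\ell_j)\subset G^\ell_{j-1}\oplus G^{\ell+1}_{j-2}\oplus G^{\ell+2}_{j-3}\oplus\cdots,
\]
and the first component is $\eta^\ell_j$. Each factor $d\varphi'$ lowers the index $j$ by at least one, and $0\leq j\leq p$. Thus the only nonzero components of $(d\varphi')^p$ are the maps $(d\eta^\ell)^p\colon G^\ell_p\to G^\ell_0$.

Fix $\ell$, and let $b\colon E'\to F$ be the quotient by the subcomplex $\bigoplus_{m>\ell}G^m$. The complex $F$ has a filtration, finite at each level, with quotients $G^m$, $m\leq\ell$. It is therefore exact at the levels $>\ell$. It agrees with $E'$ at the levels $\leq\ell$. Since $\varphi'$ vanishes on $G_0^{\ell+1}$, the part of $F$ at the levels $\geq \ell$ resolves $\coker\varphi'_{\ell+1}$, and its last term is $F_{\ell+p}=G^\ell_p$. Together with the inclusion $c\colon G^\ell\to F$ and $r=\Id$ this is a model, and its model form is $(d\eta^\ell)^p\colon G^\ell_p\to G^\ell_0$.
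\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $x\notin\Sigma$, let $f$ be as in Lemma~\ref{lma:twist}, and let $g$ be a homotopy inverse. Then
\[
(D\varphi)^p\sim(D\varphi)^pfg\sim f(d\varphi')^pg\sim\bigoplus_\ell\Theta^\ell_p.
\]
The first step holds because $(D\varphi)^p$ commutes with $\varphi$, and the second is \eqref{eq:nat}. The third follows from Lemmas~\ref{lma:inv} and~\ref{lma:twist} and Proposition~\ref{prop:theta}. A partition of unity now gives \eqref{eq:split} on $X\setminus\Sigma$, with $\gamma$ periodic if $E$ is.

Put $B_\ell=\tr a_\ell\gamma_\ell\varphi_{\ell+p}R^\ell_{\ell+p}$ on $X\setminus\Sigma$. By \eqref{eq:pure},
\[
\tr a_\ell\varphi_{\ell+1}\gamma_{\ell+1}R^\ell_{\ell+p}=\tr a_{\ell+1}\gamma_{\ell+1}R^\ell_{\ell+p}\varphi_{\ell+1}=B_{\ell+1}.
\]
Every $Z$ of codimension $p$ is admissible at every level. Moreover, $R^\ell_{\ell+p}$ is the sum of its restrictions to the components of $\bigcup_k\supp\Hc_k$ of codimension $p$. Thus \eqref{eq:split} and Theorem~\ref{thm:main} give
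\[
\tr a_\ell D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}R^\ell_{\ell+p}=(2\pi i)^pp!\sum_Z\tau^\ell_Z(a)[Z]+B_\ell+B_{\ell+1}.
\]
The $B_\ell$ cancel in the alternating sum, which proves \eqref{eq:lef} outside $\Sigma$. Since $\one_\Sigma R^\ell_{\ell+p}=0$, the equality extends across $\Sigma$ as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{The forms $\Theta^\ell_p$}\label{sect:forms}

At the end of \cite[Section~6]{LW2} it is suggested that $[E]$ might be obtained by combining the left-hand sides of \eqref{eq:cycle} for all $\ell$, with $D\varphi_{\ell+1}\cdots D\varphi_{\ell+p}$ in place of $\Theta^\ell_p$. This fails even on surfaces, where all varieties are admissible.

\begin{ex}
In $\C^2$, let $E$ be the direct sum of the Koszul complex of $(z_1^2,z_1z_2,z_2^2)$ and the complex $z_1\colon\Ok\to\Ok$ placed at the levels $2$ and $1$. Use trivial metrics and connections. Then $[E]=3[0]-[z_1=0]$, and the only nonempty $W^\ell_2$ is $W^0_2=\{0\}$. The part of bidegree $(2,2)$ of the suggested expression is therefore
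\[
\frac{1}{(2\pi i)^2\,2!}\tr D\varphi_1D\varphi_2R^0_2=4[0],
\]
see \cite[Example~5.1]{LW2}, rather than $3[0]$.
\end{ex}

\begin{remark}
If $p\geq n-1$, then $\Theta^\ell_p$ can be chosen smooth. For $p=n$ this is clear, since $\Sigma$ is empty. Let $p=n-1$ and $\ell=0$, and let $\T_0\subset\T$ be the subsheaf of sections with discrete support. The sheaves $\T/\T_0$ and $\Cc/\T$ have no associated points, so they have projective dimension $\leq p$. Thus $\T/\T_0$ is perfect, and the map in \eqref{eq:ext} is surjective on all of $X$.

Locally, choose $F$ and $b$ as in the proof of Proposition~\ref{prop:theta}, and let $(G,\eta)$ be a resolution of $\T/\T_0$ of length $p$. Lift its augmentation first to $\T$ and then to a map $c_0\colon G_0\to\ker\varphi_0$. Lift the natural map $G_p^*\to\Ext^p(\T,\Ok)$ first to $\Ext^p(\Cc,\Ok)$ and then to a map $r^*\colon G_p^*\to F_p^*$, where $r$ vanishes on $\ker\psi_p$. The holomorphic form $c_0(d\eta)^prb_p$ satisfies \eqref{eq:closed}, and it is a model form outside $\Sigma\supset\supp\T_0$. It can therefore be used instead of \eqref{eq:theta}.
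\end{remark}

In general, ``locally bounded'' cannot be replaced by ``continuous'' in Theorem~\ref{thm:main}.

\begin{ex}
In $\C^3_{z,s,t}$ consider $0\to\Ok\to\Ok^3\to\Ok^2\to0$, with trivial metrics and
\[
\varphi_1=\begin{bmatrix}z&0&s\\0&z&t\end{bmatrix},\qquad\varphi_2=\begin{bmatrix}s\\t\\-z\end{bmatrix}.
\]
For $Z=\{z=0\}$ we have $m^0_Z=1$. Let $\jmath\colon\Ok^2\to\Ok^3$ be the inclusion of the first two coordinates, and let $P$ be the orthogonal projection onto $(\im\varphi_2)^\perp$. Then $\sigma_1=P\jmath/z$, so $R^0_1=\dbar(1/z)\,P\jmath$ outside the origin. If $\Theta$ is a continuous $(1,0)$-form that satisfies \eqref{eq:main}, then $\tr\Theta P\jmath=\pm dz$ at each point of $Z\setminus\{0\}$. On the other hand, $\Theta\varphi_2=0$ forces $\Theta(0)=0$. Since $P$ is bounded, this is a contradiction.
\end{ex}

This example makes use of \eqref{eq:closed}. We do not know whether \eqref{eq:main} can always be achieved with a smooth form if \eqref{eq:closed} is dropped.

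\end{document}
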